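\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\E}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bx}{\bm{x}}
\newcommand{\sub}{\mathcal{P}_{\mathrm{sub}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\epsilon}
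\newcommand{\wt}{\widetilde}
\newcommand{\dm}[1]{\frac{\delta #1}{\delta m}}
\newcommand{\TV}{\operatorname{TV}}

\title[MFC with absorption and contagion]{Mean field control with absorption and contagion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the optimal control of $N$ Brownian particles which are absorbed at the origin, when each absorption pushes the survivors towards the origin. This is the standard model of default contagion. Its limit is a controlled supercooled Stefan problem, in which a positive fraction of the population can vanish in an instant. We identify the Hamilton-Jacobi equation of the limiting problem, which has a nonlocal boundary condition on the space of sub-probability measures, and prove a comparison principle for it. We then show that the $N$-particle value functions converge to its solution at the rate $N^{-1/2}$, uniformly in the initial configuration, and that this rate is optimal under our assumptions. The results hold through the blow-ups, for any strength of contagion and any initial datum.
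\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction.}

This paper concerns a planner who steers many diffusing particles near an absorbing boundary, when the loss of one particle can cause the loss of many others. Cardaliaguet, Jackson and Souganidis \cite{CJS} built a Hamilton-Jacobi theory for mean field control with absorption and used it to prove, without a rate, that the $N$-particle values converge. They set aside the singular interaction found in the models of systemic risk which motivate the subject, where every default immediately brings the survivors closer to default. With that interaction the limiting dynamics blow up, and the state at a given time is a discontinuous function of the initial datum. We show that the value function is nevertheless Lipschitz, that it is characterized by a Hamilton-Jacobi equation, and that the $N$-particle values converge to it at the rate $N^{-1/2}$.

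\subsection{Problem statement.}
Let $\sub$ be the set of non-negative measures $m$ on $[0,\infty]$ with total mass $|m|\le1$. The point $+\infty$, where a particle stays forever, is included only for compactness. For $m\in\sub$ we set
\[
\Delta(m)=\inf\{x>0: m([0,x])<x\},
\]
and we let $\cC m$ be the restriction of $m$ to $(\Delta(m),\infty]$, translated by $-\Delta(m)$. Thus $\Delta(m)$ is the size of the cascade of absorptions in the state $m$, and $\cC m$ is what survives it. We call $m$ \emph{stable} if $\Delta(m)=0$.

Fix a compact interval $A\subset\R$. Given $0\le K\le N$, $t_0\in[0,T]$ and $\bx\in[0,\infty]^K$, the particles evolve according to
\begin{equation}\label{particles}
X^i_t=x^i+\int_{t_0}^t\alpha^i_s\,ds+\sqrt2\,(W^i_t-W^i_{t_0})-\frac1N\#\{j:\tau^j\le t\},\qquad \tau^i=\inf\{t\ge t_0:X^i_t\le0\}.
\end{equation}
The $W^i$ are independent Brownian motions and the $\alpha^i$ are $A$-valued progressively measurable processes, on any filtered probability space satisfying the usual conditions. We write
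\[
m_t^{N,K}=\frac1N\sum_{i=1}^K\delta_{X^i_t}1_{t<\tau^i},\qquad m^{N,K}_{t_0-}=m^{N,K}_{\bx}=\frac1N\sum_{i=1}^K\delta_{x^i}.
\]
When a particle reaches $0$, only the absorptions which are forced take place. This means that $m^{N,K}_t=\cC m^{N,K}_{t-}$, and it determines the system. The value function is
\[
V^{N,K}(t_0,\bx)=\inf\,\E\Big[\int_{t_0}^T\Big(\frac1N\sum_{i=1}^KL(X^i_t,\alpha^i_t)1_{t<\tau^i}+F(t,m^{N,K}_t)\Big)dt+G(m^{N,K}_T)\Big].
\]
A model in which each absorption moves the survivors by $\kappa/N$ reduces to \eqref{particles} under the scaling $(t,x)\mapsto(t/\kappa^2,x/\kappa)$, which preserves our assumptions. So every $\kappa>0$ is covered.

In the limit, a \emph{solution} starting from $(t_0,m_0)$ consists of a Brownian motion $W$, a control $\alpha$ as above, and a deterministic, non-decreasing, right-continuous function $\Lambda$ on $[t_0,\infty)$ such that
\begin{equation}\label{mkv}
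X_t=X_{t_0-}+\int_{t_0}^t\alpha_s\,ds+\sqrt2\,(W_t-W_{t_0})-(\Lambda_t-\Lambda_{t_0-}),\qquad \Lambda_t=\bP(\tau\le t),
\end{equation}
and
\begin{equation}\label{physical}
\Lambda_t-\Lambda_{t-}\le\Delta(m_{t-})\quad\text{for all }t\ge t_0.
\end{equation}
Here $\tau$ is the first time that $X_t\le0$, $m_t=\bP(X_t\in\cdot\,,\,t<\tau)$, $m_{t_0-}=m_0$ and $\Lambda_{t_0-}=1-|m_0|$. The initial position has law $m_0+\Lambda_{t_0-}\delta_{-\infty}$, and a particle at $-\infty$ counts as absorbed before $t_0$. Equality always holds in \eqref{physical} (Lemma \ref{lem.equality}), so these are the physical solutions of \cite{DIRT,HLS}. The limiting value function is the infimum over all solutions
\[
U(t_0,m_0)=\inf\Big\{\int_{t_0}^T\Big(\E\big[L(X_t,\alpha_t)1_{t<\tau}\big]+F(t,m_t)\Big)dt+G(m_T)\Big\}.
\]
With $H(x,p)=\max_{a\in A}\{-L(x,a)-ap\}$, the equation for $U$ is
\begin{equation}\label{hjb}\tag{$\mathrm{HJB}_\infty$}
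\begin{cases}
\displaystyle-\partial_tU-\int\partial_{xx}\dm U\,dm+\int H\Big(x,\partial_x\dm U\Big)dm=F(t,m)&\text{for $t<T$ and $m$ stable},\\[2mm]
U(t,m)=U(t,\cC m),\qquad U(T,m)=G(m)&\text{for all }t\text{ and }m.
\end{cases}
\end{equation}
The relation $U=U\circ\cC$ replaces the Dirichlet condition of \cite{CJS}. For infinitesimal cascades it reads
\begin{equation}\label{robin}
\dm U(t,m,0)+\int\partial_x\dm U(t,m,x)\,m(dx)=0,
\end{equation}
but it also ties together the values of $U$ at distant points of $\sub$.

\subsection{The main results.}
The metric $\bd$ and the standing assumptions are given in Section \ref{sec.prelim}. In short, the costs are Lipschitz, $L$ is convex in the control, and $G$ is compatible with the boundary condition. No convexity, monotonicity or differentiability is required of $F$, which may depend on the number of absorbed particles. Viscosity solutions are defined in Section \ref{sec.visc}.

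\begin{theorem}[Comparison]\label{thm.comparison}
There is a constant $C$ such that, if $V^-$ is a viscosity subsolution and $V^+$ a viscosity supersolution of \eqref{hjb}, then
\[
V^-(t,m)\le V^+(t,n)+C\,\bd(m,n)\quad\text{for all }t\in[0,T]\text{ and }m,n\in\sub.
\]
\end{theorem}

\begin{theorem}[PDE characterization of the value]\label{thm.value}
The function $U$ is the unique viscosity solution of \eqref{hjb}, and $|U(t,m)-U(s,n)|\le C\big(|t-s|^{1/2}+\bd(m,n)\big)$.
\end{theorem}

The central result is the following.

\begin{theorem}[Optimal rate of convergence]\label{thm.rate}
There is a constant $C$ such that, for every $N$,
\[
\max_{0\le K\le N}\ \sup_{t\in[0,T],\ \bx\in[0,\infty]^K}\big|V^{N,K}(t,\bx)-U(t,m^{N,K}_{\bx})\big|\le\frac{C}{\sqrt N}.
\]
For every interval $A$ containing $0$, there are data satisfying the assumptions for which the left-hand side is at least $c/\sqrt N$ for all $N$, with $c>0$.
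\end{theorem}

The proof also compares trajectories. Whatever the controls, the empirical measure stays within $CN^{-1/2}$ of a random solution of \eqref{mkv}--\eqref{physical}, in the mean and after integration in time. Conversely, every solution is reproduced to the same accuracy by an explicit rank-based strategy (Proposition \ref{prop.approx}).

A terminal penalty on the number of defaults is not compatible with the boundary condition, since a cascade may occur exactly at the horizon. It is covered by the next result. Let $g:[0,1]\to\R$ be non-decreasing and Lipschitz. For $\theta\in(0,T)$, let $V^{N,K}_\theta$ and $U_\theta$ be the values at time $0$ with horizon $\theta$ and terminal cost $g(1-|m_\theta|)$.

\begin{corollary}[The bailout problem]\label{cor.bailout}
Fix $m\in\sub$. For all but countably many $\theta$, we have $V_\theta^{N,K_N}(\bx_N)\to U_\theta(m)$ whenever $m^{N,K_N}_{\bx_N}\to m$. The same holds with $m_{\theta-}$ in place of $m_\theta$.
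\end{corollary}

All these results are for one space dimension, bounded controls and no common noise.

\subsection{Ideas of the proof.}
We use the coordinate $y=x+\Lambda_t$, in which contagion advances the absorbing front and does not move the particles. Let $R(t,y)$ be the fraction of the population which is absorbed or lies to the left of $y$, and let $P=y\vee\Lambda_t-R$. Without control, $P$ solves the heat equation with a unit sink at the front, and a cascade resets $P$ to $0$ on an interval where $P\le0$.

Given two populations, consider $\int_{y>\Lambda^1}(P^1-P^2)_+\phi\,dy$ for a decreasing weight $\phi$. A cascade in the first population shrinks the domain of integration, and a cascade in the second increases $P^2$. Neither increases the integral. When $\Lambda^1<\Lambda^2$, the two sinks contribute $\phi(\Lambda^2)-\phi(\Lambda^1)$ to its time derivative, and this controls the distance between the fronts. The structure survives the addition of controls if particles of the same \emph{rank} receive the same control. A smooth version of this functional is our penalization in the doubling of variables.

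For the particle system, It\^o's formula applied to the functional smoothed at scale $\delta$ gives an error $\delta+(N\delta^2)^{-1}$, hence only the rate $N^{-1/3}$. The usual remedy is to subtract the stochastic convolution of the noise, but this spoils the computation at the fronts. We subtract instead its component at each dyadic scale $r$, only at distance at least $r^{2/3}$ from the front. The remaining noise is harmless, because particles spend little time near the front.

\subsection{Related literature.}
The uncontrolled model was introduced in \cite{DIRT,HLS,NS}. Uniqueness through blow-ups is proved under conditions on the initial density in \cite{DNS,Mu1,BH}. Minimal solutions are studied in \cite{CRS}, and fluctuations of a related particle system in \cite{BFH}. None of these results is used here. Integrating the temperature in space is a classical device for the supercooled Stefan problem \cite{FPHO}.

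The closest work on the controlled model is by Cuchiero, Reisinger and Rigger \cite{CRR}. They take $A=[0,b]$, $L(x,a)=a$, $F=0$ and $g$ linear, and prove convergence of the values for a perturbed particle system, without a rate. They also point out the difficulty of a Hamilton-Jacobi approach. Corollary \ref{cor.bailout} applies to the unperturbed system. Controlled contagion with killing at a state-dependent rate, in place of absorption, is treated in \cite{HJ,ZW}.

Hamilton-Jacobi equations on sub-probability measures are studied in \cite{CJS,CJS2}, without singular interaction. From \cite{CJS} we take the idea of building the boundary condition into the test functions. For rates in standard mean field control we refer to \cite{CDJS,DDJ,Mu2}. The idea of turning an $N$-particle control into a mean field competitor which shadows it is found in Munoz \cite{Mu2}, where dimension one has an exceptional rate. Our lower bound uses $L=|a|$, and we do not claim that $N^{-1/2}$ is optimal for smooth, uniformly convex Lagrangians. Finally, the link between rank-based drifts and viscous conservation laws is classical \cite{BT}, as is the $L^1$ method for such equations \cite{Kr}.

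\subsection*{Organization of the paper.}
Sections \ref{sec.prelim} and \ref{sec.visc} contain the notation and the definition of viscosity solution. In Section \ref{sec.comparison} we construct the penalization and prove Theorem \ref{thm.comparison}. In Section \ref{sec.particles} we compare a particle system with a solution. The remaining main results are proved in Section \ref{sec.u}.

\section{Notation, preliminaries, and assumptions.}\label{sec.prelim}

\subsection{Measures and rank functions.}
The metric
\[
\bd(m,n)=\big||m|-|n|\big|+\int_0^\infty\big|m((x,\infty])-n((x,\infty])\big|\frac{dx}{(1+x)^2}
\]
induces weak convergence on $[0,\infty]$, so $\sub$ is compact. For $m\in\sub$, let $\Lambda_m=1-|m|$, let $\mu_m$ be the translate of $m$ by $\Lambda_m$, and set
\[
R_m(y)=\Lambda_m+\mu_m((-\infty,y]),\qquad q_m(\rho)=\inf\{x\ge0:\Lambda_m+m([0,x])\ge\rho\}.
\]
The map $q_m$ sends Lebesgue measure on $(\Lambda_m,1)$ to $m$. By monotonicity and right-continuity, $m([0,\Delta(m)])=\Delta(m)$. It follows that $\cC m$ is stable, that
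\begin{equation}\label{cascade}
\Lambda_{\cC m}=\inf\{y>\Lambda_m:R_m(y)<y\},\qquad R_{\cC m}=R_m\vee\Lambda_{\cC m},
\end{equation}
and that
\begin{equation}\label{cascade2}
0\le R_{\cC m}(y)-R_m(y)\le y\vee\Lambda_{\cC m}-y\vee\Lambda_m\quad\text{for all }y\in\R.
\end{equation}

Let $a_*=\max_{a\in A}|a|$. On $[-1,\infty)$ we use the decreasing, integrable weight
\[
\phi(y)=e^{2(a_*+1)(2-y)}+(2+y)^{-2}.
\]
It is comparable to $(2+y)^{-2}$ and satisfies
\begin{equation}\label{weight}
|\phi'|+|\phi''|\le C\phi,\qquad \phi'+a_*\phi\le-1\ \text{ on }[-1,2].
\end{equation}
Integrals against $\phi$ are over $(-1,\infty)$ unless limits are shown. For $\Lambda_m\le\Lambda_n$ we set
\[
\be(m,n)=\be(n,m)=\int_{\Lambda_m}^{\Lambda_n}(y-R_m)_+\,\phi\,dy+\int_{\Lambda_n}^\infty|R_m-R_n|\,\phi\,dy.
\]
This measures the distance between $m$ and $n$ up to cascades.

We fix a smooth, even probability density $\eta$, supported in $[-1,1]$ and positive on $[-\frac12,\frac12]$. For a kernel $f$ we write $f_r=r^{-1}f(\cdot/r)$, and for a function $u$ of $y$ we write $u^\delta=u*\eta_\delta$. We always assume $0<\delta\le\delta_0:=(4+2a_*)^{-1}$.

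\subsection{Calculus on $\sub$.}
The linear derivative of $\Phi:\sub\to\R$ is the continuous function $\dm\Phi$ on $\sub\times[0,\infty]$, if there is one, such that
\[
\Phi(n)-\Phi(m)=\int_0^1\!\!\int\dm\Phi\big((1-s)m+sn,x\big)(n-m)(dx)\,ds.
\]
A \emph{rank feedback} is a Borel map $\gamma:[0,1]\to A$, and $\|\gamma\|_1$ is its norm in $L^1(0,1)$. The associated generator and running cost are
\begin{align*}
\cL^\gamma\Phi(m)&=\int_{\Lambda_m}^1\Big(\partial_{xx}\dm\Phi+\gamma(\rho)\,\partial_x\dm\Phi\Big)(m,q_m(\rho))\,d\rho,\\
\cF(t,m,\gamma)&=\int_{\Lambda_m}^1L(q_m(\rho),\gamma(\rho))\,d\rho+F(t,m).
\end{align*}
The operator $\cL^\gamma$ obeys the first-order chain rule and annihilates functions of $|m|$.

Let $B(\rho)=\int_0^\rho\gamma$. The measure $\partial_y(B(R_m))$ is the restriction to $\R$ of the image of $\gamma\,1_{(\Lambda_m,1)}d\rho$ under $\Lambda_m+q_m$. Since
\begin{equation}\label{Rdelta}
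R^\delta_m(y)=1-\int\Big(\int_{-\infty}^{x+\Lambda_m-y}\eta_\delta\Big)m(dx),
\end{equation}
the image of the function $m\mapsto R^\delta_m(y)$ under $\cL^\gamma$ is
\begin{equation}\label{defA}
\cA^\gamma_m(y):=\partial_{yy}R_m^\delta(y)-\partial_y\big(B(R_m)\big)^\delta(y).
\end{equation}
In particular, $\|\cA^\gamma_m-\cA^{\gamma'}_m\|_{L^1(\R)}\le\|\gamma-\gamma'\|_1$.

\subsection{Assumptions.}
The following hold throughout the paper.
\begin{itemize}
\item[(A1)] $L:[0,\infty]\times A\to\R$ is convex in $a$, and is a Lipschitz function of $(\frac1{1+x},a)$.
\item[(A2)] $F:[0,T]\times\sub\to\R$ and $G:\sub\to\R$ are Lipschitz.
\item[(A3)] $G=G\circ\cC$.
\end{itemize}
Condition (A3) is forced by the second line of \eqref{hjb}. It holds for $G=0$, for costs which depend only on the restriction of $R_m$ to $[1,\infty)$, and when $G$ is the value of a later problem of the same type. Constants $C,c>0$ depend only on $T$, $A$ and the costs. They never depend on $N$, $K$, $\delta$, the initial data or the controls.

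\begin{lemma}\label{lem.metrics}
For all $m,n\in\sub$, $t,s\in[0,T]$ and rank feedbacks $\gamma,\gamma'$:
\begin{itemize}
\item[(i)] $\bd(m,n)\le C\big(\be(m,n)+|\Lambda_m-\Lambda_n|\big)$ and $\int|R_m-R_n|\phi\le C\bd(m,n)$;
\item[(ii)] $|G(m)-G(n)|\le C\be(m,n)$;
\item[(iii)] $|\cF(t,m,\gamma)-\cF(s,n,\gamma')|\le C\big(|t-s|+\bd(m,n)+\|\gamma-\gamma'\|_1\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume $\Lambda_m\le\Lambda_n$. We have $m((x,\infty])=1-R_m(x+\Lambda_m)$, and $R_n-R_m=\Lambda_n-\Lambda_m$ to the left of $\Lambda_m$. Translating a monotone function with values in $[0,1]$ by $z$ changes it by at most $|z|$ in $L^1(\R)$. These facts give (i).

For (ii), define $m'$ and $n'$, with the same masses as $m$ and $n$ respectively, by
\[
R_{m'}(y)=R_m(y)\vee y\ \text{ on }[\Lambda_m,\Lambda_n),\qquad R_{m'}=R_{n'}=R_m\vee R_n\ \text{ on }[\Lambda_n,\infty).
\]
Then $\bd(m,m')+\bd(n,n')\le C\be(m,n)$. By \eqref{cascade} we have $\cC m'=\cC n'$, so $G(m')=G(n')$.

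For (iii), note that $q_m(\rho)>x$ exactly when $\rho>1-m((x,\infty])$. Fubini's theorem therefore gives $\int_{\Lambda_n}^1\big|\frac1{1+q_m}-\frac1{1+q_n}\big|d\rho\le\bd(m,n)$, and we conclude by (A1) and (A2).
\end{proof}

\section{Viscosity solutions.}\label{sec.visc}

A continuous map $\Phi:[0,T]\times\sub\to\R$ is a \emph{test function} if $\partial_t\Phi$, $\dm\Phi$, $\partial_x\dm\Phi$ and $\partial_{xx}\dm\Phi$ exist and are continuous on $[0,T]\times\sub\times[0,\infty]$. The last two then vanish at $x=\infty$. We set
\[
\cH\Phi(t,m)=-\partial_t\Phi-\int\partial_{xx}\dm\Phi\,dm+\int H\Big(x,\partial_x\dm\Phi\Big)dm-F(t,m).
\]
This is a continuous function. A measurable selection of the maximizer in $H$ shows that
\begin{equation}\label{ham}
\cH\Phi(t,m)=\max_\gamma\big\{-\partial_t\Phi(t,m)-\cL^\gamma\Phi(t,m)-\cF(t,m,\gamma)\big\}.
\end{equation}
We write $V\circ\cC$ for the map $(t,m)\mapsto V(t,\cC m)$.

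\begin{definition}\label{def.visc}
An upper semicontinuous $V:[0,T]\times\sub\to\R$ is a \emph{viscosity subsolution} of \eqref{hjb} if $V(T,\cdot)\le G$, $V\le V\circ\cC$, and the following holds. Whenever $\Phi$ is a test function with $\Phi\ge\Phi\circ\cC$, and $V-\Phi$ attains its maximum at $(t,m)$ with $t<T$ and $m$ stable, we have $\cH\Phi(t,m)\le0$.

A \emph{viscosity supersolution} is a lower semicontinuous function satisfying the same conditions, with the inequalities on $V$, $\Phi$ and $\cH\Phi$ reversed and with minima in place of maxima. A \emph{viscosity solution} is both.
\end{definition}

\begin{remark}\label{rmk.robin}
Let $\Phi\ge\Phi\circ\cC$ be a test function, and let $m$ be stable with $|m|<1$. For small $\eps$, the measure $m^\eps=\eps\delta_0+m(\cdot-\eps)$ belongs to $\sub$ and satisfies $\cC m^\eps=m$. Hence $\Phi(t,m^\eps)\ge\Phi(t,m)$. Differentiating at $\eps=0$ gives the one-sided form of \eqref{robin},
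\[
\dm\Phi(t,m,0)+\int\partial_x\dm\Phi(t,m,x)\,m(dx)\ge0.
\]
\end{remark}

\section{The comparison principle.}\label{sec.comparison}

\subsection{The penalization.}
Let $\beta=((\cdot+2\delta)_+)^\delta$. This function is smooth and convex, vanishes on $(-\infty,-3\delta]$, has slope $1$ on $[-\delta,\infty)$, and satisfies
\begin{equation}\label{beta}
z_+\le\beta(z)\le z_++2\delta,\qquad 0\le\beta'\le1,\qquad \beta''\le C/\delta,\qquad |z|\beta'(z)\le\beta(z)+3\delta.
\end{equation}
To an ordered pair $(m,n)$ we associate a smoothed minimum of the two fronts,
\[
\ell=\Lambda_n-\beta(\Lambda_n-\Lambda_m-3\delta).
\]
It is non-decreasing and $1$-Lipschitz in each of $\Lambda_m$ and $\Lambda_n$, and
\begin{equation}\label{ell}
\Lambda_m\wedge\Lambda_n\le\ell\le(\Lambda_m+\delta)\wedge\Lambda_n.
\end{equation}
We then set
\[
w(y)=y\vee\ell-y\vee\Lambda_n,\qquad Z=R_n-R_m+w,\qquad D(m,n,\xi)=\int_{\ell-2\delta}^\infty\beta(Z^\delta+\xi)\,\phi\,dy.
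\]
The bounded function $\xi$ will be zero in the proof of Theorem \ref{thm.comparison}, and a corrector for the noise in Section \ref{sec.particles}.

\begin{lemma}\label{lem.D}
We have $D(m,n,0)\le C(\bd(m,n)+\delta)$ and
\[
\be(m,n)\le D(m,n,-\xi)+D(n,m,\xi)+C\delta+2\int|\xi|\phi.
\]
Moreover, $D(\cC m,n,0)\le D(m,n,0)+C\delta\Delta(m)$ and $D(m,\cC n,0)\le D(m,n,0)+C\delta\Delta(n)$.
\end{lemma}

\begin{proof}
The total variation of $Z$ is at most $3$, so $\|Z^\delta-Z\|_{L^1}\le3\delta$. Since $|w|\le|\Lambda_m-\Lambda_n|$, the first bound follows from Lemma \ref{lem.metrics}(i).

For the second we may assume $\Lambda_m\le\Lambda_n$. On $(\Lambda_m,\Lambda_n)$ we have $Z=y\vee\ell-R_m\ge y-R_m$. On $(\Lambda_n,\infty)$, the functions $Z$ of the pairs $(m,n)$ and $(n,m)$ are $R_n-R_m$ and $R_m-R_n$. It remains to use $\beta(z)\ge z_+$.

Finally, write $Z=y\vee\ell-R_m+(R_n-y\vee\Lambda_n)$ and apply $\cC$ to one of the measures. By \eqref{cascade2}, the last two terms do not increase. The point $\ell$ moves to some $\ell'\ge\ell$, and $\ell'-\ell$ is at most the size of the cascade. Hence $Z^\delta$ increases by at most $(\ell'-\ell)1_{y<\ell'+\delta}$, while the domain of integration shrinks to $(\ell'-2\delta,\infty)$. As $\beta\ge0$, the increase of $D$ is at most $3\delta\|\phi\|_\infty(\ell'-\ell)$.
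\end{proof}

The errors caused by the smoothing are measured by
\[
\cE(m)=\frac1\delta\,m([0,3\delta])+\frac1\delta\int\mu_m([y-\delta,y+\delta])^2\,\phi\,dy.
\]
The next lemma is the basic inequality of the paper.

\begin{lemma}\label{lem.key}
Let $m,n\in\sub$, let $\gamma$ be a rank feedback, and let $\xi,\zeta\in H^2(\R)$ vanish on $(-\infty,\Lambda_m\wedge\Lambda_n+2\delta]$. Then, with $u=Z^\delta+\xi$,
\begin{multline*}
\int_{\ell-2\delta}^\infty\beta'(u)\big(\cA^\gamma_n-\cA^\gamma_m+\xi''+\zeta'\big)\phi\,dy\\
\le C D(m,n,\xi)-(\Lambda_n-\Lambda_m)_++C\big(\delta+\cE(m)+\cE(n)\big)+\frac C\delta\int(\xi^2+\zeta^2)\phi.
\end{multline*}
\end{lemma}

\begin{proof}
The function $R_n+w$ equals $y\vee\ell$ for $y<\Lambda_n$, and equals $R_n$ for $y\ge\Lambda_n$. Hence $B(R_n+w)-B(R_n)$ is Lipschitz, with derivative $\gamma1_{(\ell,\Lambda_n)}$. Set $b=B(R_m)-B(R_n+w)$, so that $|b|\le a_*|Z|$. Since $w'=1_{(\ell,\Lambda_n)}$, we have
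\[
\cA^\gamma_n-\cA^\gamma_m+\xi''+\zeta'=\Big[\eta_\delta(\cdot-\Lambda_n)-\eta_\delta(\cdot-\ell)+(\gamma1_{(\ell,\Lambda_n)})^\delta\Big]+\big(u'+b^\delta+\zeta\big)'.
\]
We call $I$ and $II$ the contributions of these two terms to the integral.

\medskip\noindent\textit{Step 1 - the fronts.}
If $\ell=\Lambda_n$, then $I=0$. Otherwise \eqref{ell} gives $\Lambda_m\le\ell\le\Lambda_m+\delta$. For $y\le\ell+2\delta$ we then have $R_n+w\ge\ell\ge\Lambda_m$ and $R_m\le\Lambda_m+m([0,3\delta])$, so that $Z\ge-m([0,3\delta])$.

Suppose that $m([0,3\delta])\le\delta$. On $[\ell-\delta,\ell+\delta]$ we have $\xi=0$, so $u\ge-\delta$ and $\beta'(u)=1$. By \eqref{weight},
\[
I\le\phi^\delta(\Lambda_n)-\phi^\delta(\ell)+a_*\int_\ell^{\Lambda_n}\phi^\delta\le-(\Lambda_n-\ell).
\]
If $m([0,3\delta])>\delta$, the same bound holds after adding $\|\phi\|_\infty\le C\cE(m)$. In every case, \eqref{ell} yields
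\[
I\le-(\Lambda_n-\Lambda_m)_++\delta+C\cE(m).
\]

\medskip\noindent\textit{Step 2 - the divergence term.}
On $(-\infty,\ell-2\delta]$ the function $u$ is the constant $\ell-\Lambda_m\le\delta$. So, at $\ell-2\delta$, we have $u'=0$ and $\beta'(u)|b^\delta|\le a_*|u|\beta'(u)\le3a_*\delta$. Integrating by parts, we find
\[
II\le C\delta-\int_{\ell-2\delta}^\infty\Big(\beta''(u)\,u'(u'+b^\delta+\zeta)\,\phi+\big(\beta(u)\big)'\phi'+\beta'(u)(b^\delta+\zeta)\,\phi'\Big)dy.
\]
The oscillation of $Z$ on $[y-\delta,y+\delta]$ is at most $o(y)=2\delta+(\mu_m+\mu_n)([y-\delta,y+\delta])$. Therefore
\[
|b^\delta+\zeta|\le C(|u|+v),\qquad\text{where }v=o+|\xi|+|\zeta|.
\]

We bound the three terms in turn. We have $-u'(u'+b^\delta+\zeta)\le\frac14|b^\delta+\zeta|^2$, and $|u|\le3\delta$ wherever $\beta''(u)\ne0$. So the first contributes at most $C\delta+C\delta^{-1}\int v^2\phi$. We integrate the second by parts once more. The boundary term $\beta(u)\phi'$ is non-positive, so the contribution is at most $CD(m,n,\xi)$. By \eqref{beta} and $v\le\delta+v^2/\delta$, the third contributes at most $CD(m,n,\xi)+C\delta+C\delta^{-1}\int v^2\phi$. Since $\delta^{-1}\int o^2\phi\le C(\delta+\cE(m)+\cE(n))$, the proof is complete.
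\end{proof}

The error $\cE$ is absorbed by a function of size $\delta$, namely
\[
J(m)=\delta\Big(|m|+\int(1-e^{-x/\delta})\,m(dx)+\int(1-R_m^{2\delta})^2\phi\,dy\Big).
\]

\begin{lemma}\label{lem.J}
We have $0\le J\le C\delta$, $J(\cC m)\le J(m)-\delta\Delta(m)$, and $\cL^\gamma J\le C\delta-c\,\cE$ for every $\gamma$.
\end{lemma}

\begin{proof}
A cascade lowers the mass by $\Delta(m)$, moves the survivors to the left, and increases $R_m$. This gives the second claim, and the first is clear. Since $a_*\delta\le\frac12$, the second term of $J$ contributes to $\cL^\gamma J$ at most
\[
-\frac1{2\delta}\int e^{-x/\delta}dm\le-\frac c\delta\,m([0,3\delta]).
\]
Write $f=R_m^{2\delta}$. Then $f'\ge0$, $\int f'\le1$ and $|\partial_y(B(R_m))^{2\delta}|\le a_*f'$. By \eqref{defA}, the third term contributes
\[
-2\delta\int(1-f)\big(f''-\partial_y(B(R_m))^{2\delta}\big)\phi\le-2\delta\int(f')^2\phi+C\delta.
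\]
Finally, $f'(y)\ge c\,\delta^{-1}\mu_m([y-\delta,y+\delta])$.
\end{proof}

\subsection{Doubling the variables.}

\begin{proof}[Proof of Theorem \ref{thm.comparison}]
For a large constant $C_1$, set
\[
\Psi(m,n)=D(m,n,0)+D(n,m,0)+C_1\big(J(m)+J(n)\big).
\]
By \eqref{Rdelta} and dominated convergence, $\Psi$ is a test function in each variable. By Lemmas \ref{lem.D} and \ref{lem.J}, it does not increase when $\cC$ is applied to either variable, and
\begin{equation}\label{psisize}
\be-C\delta\le\Psi\le C(\bd+\delta).
\end{equation}
Let $\cL^\gamma_m$ and $\cL^\gamma_n$ denote $\cL^\gamma$ acting on each variable. As $\ell$ and $w$ depend only on the masses, $(\cL^\gamma_m+\cL^\gamma_n)D(m,n,0)$ is the left-hand side in Lemma \ref{lem.key} with $\xi=\zeta=0$. We apply that lemma to both ordered pairs, and use Lemma \ref{lem.J}, Lemma \ref{lem.metrics}(i) and \eqref{psisize}. This gives a constant $C_0$ such that, for every $\gamma$,
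\begin{equation}\label{psiineq}
(\cL^\gamma_m+\cL^\gamma_n)\Psi\le C_0\Psi-C_0^{-1}\bd+C_0\delta.
\end{equation}

Let $\lambda(t)=\lambda_0e^{C_0(T-t)}$. For $\eps,\sigma>0$, consider
\[
M_\eps=\max_{t,s,m,n}\Big\{V^-(t,m)-V^+(s,n)-\lambda(t)\Psi(m,n)-\frac{|t-s|^2}{2\eps}-\sigma(T-t)\Big\}.
\]
Replacing $(m,n)$ by $(\cC m,\cC n)$ does not decrease the expression in braces. So there is a maximizer $(t,s,m,n)$ with $m$ and $n$ stable, and $|t-s|\to0$ as $\eps\to0$.

Suppose that $t,s<T$. Definition \ref{def.visc} applies to both $V^-$ and $V^+$. Let $\gamma$ attain the maximum \eqref{ham} in the supersolution inequality, and use the same $\gamma$ in the subsolution inequality. This gives
\begin{align*}
-\frac{t-s}\eps+\lambda(t)\cL_n^\gamma\Psi-\cF(s,n,\gamma)&\ge0,\\
\sigma-\frac{t-s}\eps-\lambda'(t)\Psi-\lambda(t)\cL^\gamma_m\Psi-\cF(t,m,\gamma)&\le0.
\end{align*}
We subtract and use \eqref{psiineq} and Lemma \ref{lem.metrics}(iii). If $\lambda_0$ is a large enough constant, the terms in $\bd$ have a non-positive sum, and $\sigma\le C_2(\delta+|t-s|)$. With the choice $\sigma=2C_2\delta$, this is impossible for small $\eps$.

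Hence $t,s\to T$ as $\eps\to0$. By semicontinuity, Lemma \ref{lem.metrics}(ii) and \eqref{psisize}, and again for $\lambda_0$ large,
\[
\limsup_{\eps\to0}M_\eps\le\max_{m,n}\big\{G(m)-G(n)-\lambda_0\Psi(m,n)\big\}\le C\delta.
\]
It follows that $V^-(t,m)-V^+(t,n)\le C(\bd(m,n)+\delta)$ for all $t,m,n$. We let $\delta\to0$.
\end{proof}

\section{The properties of the particle system.}\label{sec.particles}

\subsection{The equation for the rank function.}
By a \emph{system} we mean either a controlled particle system or a solution. For a solution, let $\bQ=\bP$. For a particle system, let $\bQ$ be the uniform measure on the $N$ labels, with the $N-K$ missing particles placed at $-\infty$, and write $m_t=m_t^{N,K}$.

In both cases $\Lambda_t=1-|m_t|=\bQ(\tau\le t)$. The process $Y=X+\Lambda$ satisfies $dY=\alpha\,dt+\sqrt2\,dW$ and is absorbed as soon as $Y\le\Lambda$. We treat $t_0-$ as an instant preceding $t_0$, and write $R_t=R_{m_t}$ and $\mu_t=\mu_{m_t}$. Then
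\begin{equation}\label{Rdecomp}
R_t(y)=\bQ(Y_{t\wedge\tau}\le y)+k_t(y),\qquad\text{where }k_t(y)=\bQ(\tau\le t,\ Y_\tau>y).
\end{equation}

We say that a system \emph{follows} the rank feedbacks $(\gamma_t)$ if, for almost every $t$ and all bounded Borel $f$,
\[
\int\alpha_tf(X_t)1_{t<\tau}\,d\bQ=\int_{\Lambda_t}^1\gamma_t(\rho)f(q_{m_t}(\rho))\,d\rho.
\]
For a particle system $\gamma$ may be random, and we set
\[
M_t[f](y)=\frac{\sqrt2}N\sum_{i=1}^K\int_{t_0}^{t\wedge\tau^i}f(y-Y^i_s)\,dW^i_s.
\]
For a solution we set $M[f]=0$.

\begin{lemma}\label{lem.flow}
For any system, any $s\le t$ and any $y$,
\begin{equation}\label{entropy}
0\le k_t(y)-k_s(y)\le y\vee\Lambda_t-y\vee\Lambda_s.
\end{equation}
If the system follows $\gamma$, then
\begin{equation}\label{Req}
dR^\delta_t=\cA^{\gamma_t}_{m_t}\,dt-dM_t[\eta_\delta]+dk^\delta_t.
\end{equation}
Moreover, every solution satisfies $\be(m_s,m_t)\le C|t-s|^{1/2}$ for $|t-s|\le T$.
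\end{lemma}

\begin{proof}
The increment in \eqref{entropy} is $\bQ(s<\tau\le t,\,Y_\tau>y)$, and $Y_\tau\le\Lambda_\tau$. So the claim is clear unless $\Lambda_s<y<\Lambda_t$. In that case choose $\theta\in(s,t]$ with $\Lambda_{\theta-}\le y\le\Lambda_\theta$. By \eqref{physical},
\[
\bQ(s<\tau\le t,\ Y_\tau\le y)\ge\Lambda_{\theta-}-\Lambda_s+m_{\theta-}([0,y-\Lambda_{\theta-}])\ge y-\Lambda_s,
\]
which gives \eqref{entropy}. To get \eqref{Req}, convolve \eqref{Rdecomp} with $\eta_\delta$ and apply It\^o's formula.

For a solution, the function $f(y)=\bQ(Y_{t\wedge\tau}\le y)-\bQ(Y_{s\wedge\tau}\le y)$ satisfies $\|f\|_{L^1}\le C(t-s)^{1/2}$. By \eqref{Rdecomp} and \eqref{entropy}, we have $R_t-R_s=f$ on $(\Lambda_t,\infty)$ and $y-R_s\le f$ on $(\Lambda_s,\Lambda_t)$. The last claim follows.
\end{proof}

\begin{lemma}\label{lem.occupation}
Every system satisfies $\E\int_{t_0}^Tm_t([0,x])\,dt\le Cx^2$ for all $x>0$. It also satisfies $\E\int_{t_0}^T\cE(m_t)\,dt\le C\delta$, provided, for a particle system, that $\delta\ge1/N$.
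\end{lemma}

\begin{proof}
For the first bound we may assume $x\le\delta_0$. The function $f(z)=x^2(1-e^{-z/x})$ is increasing, takes values in $[0,x^2]$, and satisfies $f''+a_*f'\le-\frac12e^{-z/x}$. Contagion and absorption can only decrease $f(X_t)1_{t<\tau}$. So It\^o's formula gives $\E\int_{t_0}^T\int e^{-z/x}m_t(dz)\,dt\le2x^2$.

This also bounds the first term of $\cE$. For the second, apply It\^o's formula to $\delta(1-R_t^{2\delta}(y))^2$, using \eqref{Req} at scale $2\delta$, and integrate against $\phi$. The drift was estimated in the proof of Lemma \ref{lem.J}. The term $dk^{2\delta}\ge0$ gives a non-positive contribution, and the It\^o correction is at most $C\delta N^{-1}\|\eta_{2\delta}\|_{L^2}^2\le C/N$.
\end{proof}

\subsection{A corrector for the noise.}
In the rest of this section, $\delta$ is the power of $2$ in $[N^{-1/2},2N^{-1/2})$, and $N$ is so large that $\delta\le\delta_0$. We write $\TV$ for total variation in time on $[t_0,T]$.

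\begin{proposition}\label{prop.corrector}
For every controlled particle system there are adapted fields $\xi_t,\zeta_t\in H^2(\R)$, vanishing on $(-\infty,\Lambda_t+2\delta]$, such that $\xi_{t_0}=0$ and, for every $y$,
\begin{equation}\label{xieq}
d\xi=(\xi''+\zeta')\,dt+dM[\eta_\delta]-d\wt M+d\Upsilon.
\end{equation}
Here $\wt M(y)$ is a continuous martingale, $\Upsilon(y)$ has finite variation, and
\[
\sup_{t\le T}\E\int\xi_t^2\phi+\E\int_{t_0}^T\!\!\int_\R\zeta_t^2\,dy\,dt+\E\int_\R\langle\wt M(y)\rangle_T\,dy+\Big(\E\int_\R\TV(\Upsilon(y))\,dy\Big)^2\le\frac CN.
\]
\end{proposition}

\begin{proof}
We take $t_0=0$ and work with times in $[0,T+1]$. Let $p_t(y)=(4\pi t)^{-1/2}e^{-y^2/4t}$. For a Schwartz function $f$, set
\[
S_t[f](y)=\frac{\sqrt2}N\sum_i\int_0^{t\wedge\tau^i}(p_{t-s}*f)(y-Y^i_s)\,dW^i_s.
\]
This is a continuous process with values in every Sobolev space $H^j(\R)$. It satisfies $\partial_yS[f]=S[f']$ and $dS[f]=S[f'']\,dt+dM[f]$.

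In this proof $\|\cdot\|_q$ is the norm of $L^q(\bP\otimes dy)$. For $q\ge2$ and deterministic kernels $f(s,\cdot)$, the Burkholder-Davis-Gundy and Minkowski inequalities give
\begin{equation}\label{bdg}
\Big\|\sup_{t_1\le t\le t_2}\Big|\frac1N\sum_i\int_{t_1}^t1_{s<\tau^i}f(s,y-Y^i_s)\,dW^i_s\Big|\,\Big\|_q^2\le\frac{C_q}N\int_{t_1}^{t_2}\big\|f(s,\cdot)^2*\mu_s\big\|_{q/2}\,ds.
\end{equation}

\medskip\noindent\textit{Step 1 - the smoothed empirical density.}
We claim that
\begin{equation}\label{density}
\|p_v*\mu_t\|_4\le C(t+v)^{-3/8}\quad\text{for }1/N\le v\le T+2.
\end{equation}
Apply It\^o's formula to $p_{t+v-s}(y-Y^i_s)$ on $[0,t\wedge\tau^i]$, and discard the non-negative terminal values of the absorbed particles. This gives
\[
0\le p_v*\mu_t\le p_{t+v}*\mu_0+a_*\int_0^t|p'_{t+v-s}|*\mu_s\,ds+|S_t[p_v']|.
\]
The norms of $p_s$ and $p_s'$ in $L^4(\R)$ are multiples of $s^{-3/8}$ and $s^{-7/8}$. By Young's inequality, the first two terms have norms at most $C(t+v)^{-3/8}$ and $C$. By \eqref{bdg}, the squared norm of the third is at most $CN^{-1}v^{-3/4}\le C$. This proves \eqref{density}.

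\medskip\noindent\textit{Step 2 - the noise at one scale.}
Fix $f\in C_c^\infty(\R)$ with mean zero, and let $\delta\le r\le1$. Then
\[
|p_s*f_r|\le Cr(s+r^2)^{-1/2}p_{2(s+r^2)}.
\]
Indeed, by scaling we may take $r=1$. For $s\le1$ use $|f|\le Cp_1$. For $s\ge1$, write $f$ as the derivative of a compactly supported function and use $|p_s'|\le Cs^{-1/2}p_{2s}$.

Squaring gives $(p_s*f_r)^2\le Cr^2(s+r^2)^{-3/2}p_{s+r^2}$. Since $r^2\ge1/N$, the bounds \eqref{bdg} and \eqref{density} yield
\begin{equation}\label{scale}
\|S_t[f_r]\|_8\le CN^{-1/2}\,r^{1/2}(t+r^2)^{-3/16}.
\end{equation}
On the interval $I_j=[jr^2,(j+1)r^2]$ we have
\[
\sup_{I_j}|S_t[f_r]|\le|S_{jr^2}[f_r]|+r^{-2}\int_{I_j}|S_t[(f'')_r]|\,dt+\sup_{I_j}\big|M_t[f_r]-M_{jr^2}[f_r]\big|.
\]
Each term has $\|\cdot\|_8$ norm at most $CN^{-1/2}r^{1/8}(j+1)^{-3/16}$. For the first two this is \eqref{scale}. For the third, use \eqref{bdg}, \eqref{density} and $f_r^2\le Cr^{-1}p_{r^2}$. The eighth powers are summable in $j$, so
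\begin{equation}\label{maximal}
\Big\|\sup_{t\le T}|S_t[f_r]|\Big\|_8\le CN^{-1/2}\,r^{1/8}.
\end{equation}

\medskip\noindent\textit{Step 3 - the construction.}
Let $\psi$ be the compactly supported primitive of $\eta-\eta_2$. It is odd, so $\psi$ and $\psi'$ both have mean zero. Sums over $r$ run through $\{\delta,2\delta,4\delta,\dots,\frac12\}$. With $\psi^r=\psi(\cdot/r)$, we have $\eta_\delta=\eta+\sum_r(\psi^r)'$.

Let $\chi$ be smooth and non-decreasing, equal to $0$ on $(-\infty,2]$ and to $1$ on $[3,\infty)$. Set
\[
\chi^r_t(y)=\chi\Big(\frac{y-\Lambda_t}{r^{2/3}}\Big),\qquad S^r=S[\psi^r],\qquad \xi=\sum_r\partial_y(\chi^rS^r).
\]
Since $S^r$ is continuous in time and $\chi^r$ has finite variation, the product rule gives \eqref{xieq} with
\begin{align*}
\zeta&=-\sum_r\big(2\,\partial_y\chi^r\,\partial_yS^r+S^r\,\partial_{yy}\chi^r\big),\qquad
d\Upsilon=\sum_r\big(\partial_yS^r\,d\chi^r+S^r\,d(\partial_y\chi^r)\big),\\
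d\wt M&=dM[\eta]+\sum_r\big((1-\chi^r)\,dM[(\psi^r)']-\partial_y\chi^r\,dM[\psi^r]\big).
\end{align*}
Both $\xi$ and $\zeta$ vanish for $y\le\Lambda_t+2\delta$, because $r^{2/3}\ge\delta$.

\medskip\noindent\textit{Step 4 - the estimates.}
The field $\Xi^r=|\partial_yS^r|+r^{-1}|S^r|=|S[(\psi')_r]|+|S[\psi_r]|$ satisfies \eqref{scale} and \eqref{maximal}. Since $|\xi|\le C\sum_r\Xi^r$, the bound on $\xi$ follows from \eqref{maximal} and H\"older's inequality.

As $\Lambda$ is monotone, $\TV(\chi^r(y))\le1$ and $\TV(\partial_y\chi^r(y))\le Cr^{-2/3}$. Both vanish unless $y\in[0,4]$. Hence $\TV(\Upsilon(y))\le C1_{[0,4]}(y)\sum_r\sup_t\Xi^r_t(y)$, and \eqref{maximal} gives the bound on $\Upsilon$.

The $r$-th term of $\zeta$ is at most $Cr^{-2/3}\Xi^r$, and it is supported in an interval of length $r^{2/3}$. By H\"older's inequality and \eqref{scale}, its $\|\cdot\|_2$ norm is at most
\[
Cr^{-2/3}\,r^{1/4}\,N^{-1/2}r^{1/2}t^{-3/16}=CN^{-1/2}r^{1/12}t^{-3/16}.
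\]
This is summable in $r$ and square integrable in $t$.

Finally, the $r$-th term of $\wt M$ involves only particles within $3r^{2/3}+2r\le5r^{2/3}$ of the front. Each enters through a kernel whose squared $L^2(dy)$ norm is at most $C/r$. By Lemma \ref{lem.occupation}, the expected quadratic variation of this term, integrated in $y$, is at most
\[
\frac C{Nr}\,\E\int_0^Tm_t([0,5r^{2/3}])\,dt\le\frac{Cr^{1/3}}N.
\]
The square roots are summable in $r$, and $M[\eta]$ contributes at most $C/N$.
\end{proof}

\subsection{The stability estimate.}
A \emph{random solution} is a random choice among finitely many solutions with the same initial datum, made so that its curve $(n_t)$ is adapted to the filtration of the particle system. A single solution is a special case.

\begin{theorem}\label{thm.stability}
Let $(m_t)$ be a particle system starting from $(t_0,m_0)$ and following $\gamma$. Let $(n_t)$ be a random solution starting from $(t_0,n_0)$ and following $\gamma'$. Then
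\[
\E\,\be(m_T,n_T)+\E\int_{t_0}^T\bd(m_t,n_t)\,dt\le C\Big(N^{-1/2}+\bd(m_0,n_0)+\E\int_{t_0}^T\|\gamma_t-\gamma_t'\|_1\,dt\Big).
\]
\end{theorem}

\begin{proof}
Since $\bd$ and $\be$ are bounded, we may assume that $N$ is large. Call $\eps$ the quantity in parentheses. Let $\ell_t$ and $Z_t$ be associated with the ordered pair $(n_t,m_t)$, and let $u=Z^\delta+\xi$. The terms $dM[\eta_\delta]$ in \eqref{Req} and \eqref{xieq} cancel, so
\[
du=v_t\,dt-d\wt M+d\Upsilon+d\Sigma,\qquad v_t=\cA_{m_t}^{\gamma_t}-\cA_{n_t}^{\gamma'_t}+\xi_t''+\zeta_t'.
\]
Here $\Sigma_t=\big(k^m_t-y\vee\Lambda_{m_t}-k^n_t+y\vee\ell_t\big)^\delta$, and $k^m$, $k^n$ are the terms in \eqref{Rdecomp} for the two systems. By \eqref{entropy}, $d\Sigma\le d(y\vee\ell_t)^\delta$.

Fix $y$ and let $\theta_y=\inf\{t\ge t_0:\ell_t>y+2\delta\}$. Before $\theta_y$, the non-decreasing process $(\cdot\vee\ell_t)^\delta(y)$ stays in $[y,y+2\delta]$. So the positive variation of $\Sigma(y)$ before $\theta_y$ is at most $2\delta$.

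We apply It\^o's formula to $\beta(u(y))$, from $t_0-$ up to $t$ if $t<\theta_y$, and up to the left limit at $\theta_y$ otherwise. Since $0\le\beta'\le1$, the processes $\Sigma$ and $\Upsilon$, jumps included, contribute at most their positive variations. Since $\beta\ge0$, we obtain
\begin{multline*}
\E\big[1_{t<\theta_y}\beta(u_t(y))\big]\le1_{y\ge\ell_{t_0-}-2\delta}\,\beta(Z^\delta_{t_0-}(y))+\E\int_{t_0}^t1_{s<\theta_y}\beta'(u_s(y))\,v_s(y)\,ds\\
+\frac C\delta\,\E\langle\wt M(y)\rangle_T+\E\,\TV(\Upsilon(y))+2\delta.
\end{multline*}

For each $s$, the sets $\{y:s<\theta_y\}$ and $(\ell_s-2\delta,\infty)$ differ by at most a point. We integrate against $\phi$, and replace $\gamma'$ by $\gamma$ in $v$ at a cost of $C\eps$. We then apply Lemma \ref{lem.key} at each time. By Lemma \ref{lem.D}, Lemma \ref{lem.occupation} and Proposition \ref{prop.corrector}, the initial term and all the error terms are at most $C(\eps+\delta+\frac1{N\delta})\le C\eps$. Thus
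\[
\E D(n_t,m_t,\xi_t)+\E\int_{t_0}^t(\Lambda_{m_s}-\Lambda_{n_s})_+\,ds\le C\eps+C\int_{t_0}^t\E D(n_s,m_s,\xi_s)\,ds.
\]
The same argument applies to the pair $(m_t,n_t)$, with $(-\xi,-\zeta)$ in place of $(\xi,\zeta)$. By Gr\"onwall's lemma,
\[
\sup_{t\le T}\E\big[D(n_t,m_t,\xi_t)+D(m_t,n_t,-\xi_t)\big]+\E\int_{t_0}^T|\Lambda_{m_t}-\Lambda_{n_t}|\,dt\le C\eps.
\]
Lemma \ref{lem.D} now gives $\sup_t\E\,\be(m_t,n_t)\le C\eps$, and Lemma \ref{lem.metrics}(i) completes the proof.
\end{proof}

\section{The properties of $U$.}\label{sec.u}

\subsection{The construction of solutions.}
We begin with a prescribed control. The argument is a variant of the construction of minimal solutions in \cite{CRS,CRR}.

\begin{lemma}\label{lem.exist}
Given $X_{t_0-}$, $W$ and $\alpha$, there is a function $\Lambda$ satisfying \eqref{mkv} and \eqref{physical}. For each $t$, its restriction to $[t_0,t)$ depends only on the restriction of $Y$ to $[t_0,t)$.
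\end{lemma}

\begin{proof}
The process $Y$ is determined by the data. For a non-decreasing, right-continuous $\Lambda:[t_0,\infty)\to[\Lambda_{t_0-},1]$, set
\[
\Gamma(\Lambda)_t=\bP\big(Y_s\le\Lambda_s\text{ for some }s\in[t_0,t]\big).
\]
The map $\Gamma$ is monotone and preserves this class of functions, which is closed under pointwise infima. Let $\Lambda$ be the infimum of all $\Lambda'$ with $\Gamma(\Lambda')\le\Lambda'$; the constant $1$ is one of them. Then $\Gamma(\Lambda)\le\Lambda$. By monotonicity $\Gamma(\Lambda)$ is also a competitor, so $\Gamma(\Lambda)=\Lambda$. A competitor on $[t_0,t)$ can be extended by $1$, which proves the last assertion.

If \eqref{physical} fails at $t$, there is $x\in(0,\Lambda_t-\Lambda_{t-})$ with $m_{t-}([0,x])<x$. Let $\Lambda'$ equal $\Lambda$ before $t$, equal $\Lambda_{t-}+x$ on $[t,t+h)$, and equal $1$ afterwards. Then $\Gamma(\Lambda')_t=\Lambda_{t-}+m_{t-}([0,x])<\Lambda'_t$. By right-continuity $\Lambda'$ is a competitor for small $h$, which contradicts minimality.
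\end{proof}

In what follows, the \emph{running cost} of a system at time $t$ is the integrand in the definition of $U$ or of $V^{N,K}$.

\begin{lemma}\label{lem.realize}
Let $n_0\in\sub$ and $h\in(0,1)$, and let $(\hat\gamma_t)$ be deterministic rank feedbacks, Borel in $t$ and $\lambda$-Lipschitz in $\rho$. There is a solution $(n_t)$ starting from $(t_0,n_0)$, following some $\gamma'$ and with running cost $c_t$, such that
\[
\int_{t_0}^T\big(\|\gamma_t'-\hat\gamma_t\|_1+|c_t-\cF(t,n_t,\hat\gamma_t)|\big)\,dt\le C\lambda h^{1/4}.
\]
For each $t$, the curve $n$ on $[t_0,t)$ depends only on $\hat\gamma$ on $[t_0,t)$.
\end{lemma}

\begin{proof}
Let $t_j=t_0+jh$. Once $\alpha$ is known on $[t_0,t_j)$, Lemma \ref{lem.exist} determines $n_{t_j-}$. We then set
\[
\hat\rho_j=R_{n_{t_j-}}(Y_{t_j}),\qquad \alpha_t=\hat\gamma_t(\hat\rho_j)\quad\text{for }t\in[t_j,t_{j+1}).
\]
This defines a solution with the required dependence on $\hat\gamma$. Its true rank is $\rho_t=R_{n_t}(Y_t)$. For particles at $+\infty$, we take instead $\hat\rho_j$ and $\rho_t$ equal to a fixed independent variable, uniform on $(1-n_0(\{\infty\}),1)$.

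For $t>t_0$ the law of $Y_t$ has no atom in $\R$, by Girsanov's theorem. So, on $\{t<\tau\}$, the rank $\rho_t$ is distributed as Lebesgue measure on $(\Lambda_t,1)$, and $X_t=q_{n_t}(\rho_t)$. The solution therefore follows $\gamma'_t(\rho)=\E[\alpha_t\,|\,\rho_t=\rho,\ t<\tau]$, which we extend by $\hat\gamma_t$ on $[0,\Lambda_t]$. On $[t_j,t_{j+1})$, the integrand in the statement is at most $C\lambda\,\E[|\rho_t-\hat\rho_j|1_{t<\tau}]$.

Let $(Y',\tau')$ be an independent copy of $(Y,\tau)$, and let $j\ge1$. When $Y$ is finite, $\rho_t$ and $\hat\rho_j$ are the conditional probabilities, given $Y$, of the events
\[
\{\tau'\le t\text{ or }Y'_t\le Y_t\}\qquad\text{and}\qquad\{\tau'<t_j\text{ or }Y'_{t_j}\le Y_{t_j}\}.
\]
These differ only if $\tau'\in[t_j,t]$, or if $Y$ and $Y'$ meet during $[t_j,t_{j+1}]$. Without drift, a meeting has probability at most $Cj^{-1/2}$. By Girsanov's theorem and the Cauchy-Schwarz inequality,
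\[
\E\big[|\rho_t-\hat\rho_j|1_{t<\tau}\big]\le\Lambda_t-\Lambda_{t_j-}+Cj^{-1/4}.
\]
For $j=0$ we use the bound $1$. The integral in time is at most $Ch^{1/4}$.
\end{proof}

\subsection{The proof of Theorem \ref{thm.rate}.}

\begin{proposition}\label{prop.approx}
Fix $t_0$, $\bx\in[0,\infty]^K$ and $n_0\in\sub$, and let $\eps=N^{-1/2}+\bd(m^{N,K}_{\bx},n_0)$.
\begin{itemize}
\item[(i)] For every solution $(n_t)$ starting from $(t_0,n_0)$, there is a controlled particle system $(m_t)$ starting from $(t_0,\bx)$ such that
\begin{equation}\label{close}
\E\,\be(m_T,n_T)+\E\int_{t_0}^T\bd(m_t,n_t)\,dt\le C\eps.
\end{equation}
\item[(ii)] For every controlled particle system starting from $(t_0,\bx)$, there is a random solution starting from $(t_0,n_0)$ such that \eqref{close} holds.
\end{itemize}
In both cases, on every interval $[t_0,\theta]\subset[t_0,T]$, the expected integrated running cost of the new system exceeds that of the given one by at most $C\eps$.
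\end{proposition}

\begin{proof}
Order the surviving particles by position, breaking ties by label, and give them the ranks $N\Lambda_t+1,\dots,N$. On the cell $(\frac{j-1}N,\frac jN]$, the function $q_{m_t}$ equals the position of the particle of rank $j$.

(i) Let $a(t,x)$ be a Borel version of $\E[\alpha_t\,|\,X_t=x,\ t<\tau]$. The solution follows $\gamma_t(\rho)=a(t,q_{n_t}(\rho))$, extended by a fixed element of $A$ for $\rho\le\Lambda_{n_t}$. By Jensen's inequality, its running cost is at least $\cF(t,n_t,\gamma_t)$.

Give the particle of rank $j$ the control $N\int_{(j-1)/N}^{j/N}\gamma_t\,d\rho\in A$. The ranks are non-anticipative functions of the paths $Y^i$, so such a system exists by Girsanov's theorem. It follows $\gamma$, because $q_{m_t}$ is constant on cells. By Jensen's inequality, its running cost is at most $\cF(t,m_t,\gamma_t)$. We conclude by Theorem \ref{thm.stability} and Lemma \ref{lem.metrics}(iii).

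(ii) On the $j$-th cell, let $\gamma_t$ be the control of the particle of rank $j$, or a fixed element of $A$ if there is none. The particle system follows $\gamma$, and its running cost is $\cF(t,m_t,\gamma_t)$.

The process $\gamma$ is progressively measurable, with values in a copy of $A^N$. On each interval of a fine time grid, replace it by its average over the previous interval. Round the result to a finite subset of $A^N$, smooth it in $\rho$, and use a constant on the first interval and after $T$. This produces an adapted process $\hat\gamma$ with finitely many possible trajectories, Lipschitz in $\rho$, such that
\[
\E\int_{t_0}^T\|\gamma_t-\hat\gamma_t\|_1\,dt\le\eps.
\]
Apply Lemma \ref{lem.realize} to each trajectory, with a common $h$ so small that the error there is at most $\eps$. The resulting curve is adapted, by the last assertion of that lemma and the right-continuity of the filtration. We conclude as in (i).
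\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.rate}]
\textit{Step 1 - the upper bound on the error.}
Every realization of a random solution starting from $(t_0,n_0)$ costs at least $U(t_0,n_0)$. So Proposition \ref{prop.approx} and Lemma \ref{lem.metrics}(ii) give
\begin{equation}\label{mainest}
|V^{N,K}(t_0,\bx)-U(t_0,n_0)|\le C\big(N^{-1/2}+\bd(m^{N,K}_{\bx},n_0)\big).
\end{equation}
We take $n_0=m^{N,K}_{\bx}$.

\medskip\noindent\textit{Step 2 - optimality.}
Let $(n_t)$ be a solution with $\alpha=0$ starting at time $0$ from the unit mass at $x=2$. Fix a non-zero $\varphi\in C_c^\infty((0,T)\times(1,\infty))$, and take
\[
L(x,a)=|a|,\qquad G=0,\qquad F(t,m)=\Big|\int(\partial_t\varphi+\partial_{yy}\varphi)(t,y)\,(\mu_m-\mu_{n_t})(dy)\Big|.
\]
No particle is absorbed in $\{y>1\}$. So $F$ is Lipschitz in $t$ by It\^o's formula, and it is Lipschitz in $m$ by Lemma \ref{lem.metrics}(i). Clearly $U(0,n_0)=0$.

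Start $N$ particles at $x=2$, with any controls, and let
\[
\mathcal M_t=\frac{\sqrt2}N\sum_i\int_0^{t\wedge\tau^i}\partial_y\varphi(s,Y^i_s)\,dW^i_s.
\]
The process $\varphi(t,Y_t)$ vanishes at times $0$ and $T\wedge\tau$. Applying It\^o's formula to both systems and subtracting, we see that $\E|\mathcal M_T|$ is at most $C$ times the cost of the particle system.

On the other hand, $N\langle\mathcal M\rangle_T\le C$. With positive probability, a driftless particle stays in $\{y>1\}$ and satisfies $\int_0^T|\partial_y\varphi(t,Y_t)|^2dt\ge c$. By Girsanov's theorem this probability is bounded below uniformly over drifts bounded by $a_*$, so $\E[N\langle\mathcal M\rangle_T]\ge c$. The Burkholder-Davis-Gundy inequality gives
\[
\E|\mathcal M_T|\ge c\,\E\big[\langle\mathcal M\rangle_T^{1/2}\big]\ge cN^{-1/2}.
\]
Hence $V^{N,N}(0,(2,\dots,2))\ge cN^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.bailout}]
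If $\Lambda$ and $\Lambda'$ are non-decreasing, averaging over $(s,s+h)$ gives
\[
g(\Lambda_s)\le g(\Lambda'_{(s+h)-})+\frac Ch\int_s^{s+h}|\Lambda_t-\Lambda'_t|\,dt.
\]
Let $\eps_N=N^{-1/2}+\bd(m^{N,K_N}_{\bx_N},m)$. For small $h$, Proposition \ref{prop.approx} then yields
\[
U_{\theta-h}(m)-C\Big(h+\frac{\eps_N}h\Big)\le V_\theta^{N,K_N}(\bx_N)\le U_{\theta+h}(m)+C\Big(h+\frac{\eps_N}h\Big),
\]
with either version of the terminal cost. The function $\theta\mapsto U_\theta(m)+C\theta$ is non-decreasing, so it is continuous outside a countable set. We let $N\to\infty$ and then $h\to0$.
\end{proof}

\subsection{The viscosity solution property and the proof of Theorem \ref{thm.value}.}
Given $m\in\sub$, let $K=\lceil N|m|\rceil$ and $x^j=\inf\{x\ge0:m([0,x])>\frac{j-1}N\}$ for $j\le K$. The measure $m^N=m^{N,K}_{\bx}$ satisfies
\begin{equation}\label{rounding}
\bd(m^N,m)\le C/N,\qquad m^N([0,x])\ge m([0,x])\quad\text{for all }x.
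\end{equation}

\begin{lemma}\label{lem.equality}
Every solution satisfies $m_t=\cC m_{t-}$ for all $t\ge t_0$.
\end{lemma}

\begin{proof}
Let $z=\Lambda_t-\Lambda_{t-}$. By \eqref{mkv} and \eqref{physical}, $m_{t-}([0,z])=z\le\Delta(m_{t-})$. Hence $\Delta(m_{t-})=z+\Delta(m_t)$, and it suffices to show that $m_t$ is stable.

View the solution as starting from $(t,m_t)$. Apply Proposition \ref{prop.approx}(i) on a time interval of length one, with particles starting from the approximation \eqref{rounding} of $m_t$. These particle systems begin with a cascade of size at least $\Delta(m_t)$. Letting $N\to\infty$ in \eqref{close}, we find $\Lambda_s\ge\Lambda_t+\Delta(m_t)$ for almost every $s\in(t,t+1)$. By right-continuity, $\Delta(m_t)=0$.
\end{proof}

\begin{lemma}\label{lem.chain}
Let $\Phi\ge\Phi\circ\cC$ be a test function. For every solution and every $t\in[t_0,T]$,
\[
\Phi(t,m_t)-\Phi(t_0,m_{t_0})\le\int_{t_0}^t\Big(\partial_t\Phi(s,m_s)+\E\Big[\Big(\partial_{xx}\dm\Phi+\alpha_s\,\partial_x\dm\Phi\Big)(s,m_s,X_s)1_{s<\tau}\Big]\Big)ds.
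\]
\end{lemma}

\begin{proof}
Let $\Lambda^c$ be the continuous part of $\Lambda$. A particle absorbed at a continuity time of $\Lambda$ is at $0$ when this happens. So, for $f$ with two bounded continuous derivatives and $t_0\le t_1<t_2$, It\^o's formula gives
\begin{multline*}
\int f\,d(m_{t_2}-m_{t_1})=\int_{t_1}^{t_2}\E\big[(f''+\alpha_sf')(X_s)1_{s<\tau}\big]ds-\int_{t_1}^{t_2}\Big(f(0)+\int f'\,dm_s\Big)d\Lambda^c_s\\
+\sum_{t_1<s\le t_2}\int f\,d(m_s-m_{s-}).
\end{multline*}
Each term of the sum is bounded by $C\|f\|_{C^1}(\Lambda_s-\Lambda_{s-})$.

We use this identity on each interval $(t_1,t_2]$ of a partition of $(t_0,t]$, with
\[
f=\int_0^1\dm\Phi\big(t_1,(1-\theta)m_{t_1}+\theta m_{t_2},\cdot\big)\,d\theta,
\]
and let the mesh tend to zero. By dominated convergence, the left-hand side of the statement equals the right-hand side plus
\[
-\int_{t_0}^t\Big(\dm\Phi(s,m_s,0)+\int\partial_x\dm\Phi(s,m_s,\cdot)\,dm_s\Big)d\Lambda_s^c+\sum_{t_0<s\le t}\big(\Phi(s,m_s)-\Phi(s,m_{s-})\big).
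\]
The sum is non-positive by Lemma \ref{lem.equality}. The first term is non-positive by Remark \ref{rmk.robin}, since $m_s$ is stable and $|m_s|<1$ for $d\Lambda^c$-almost every $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.value}]
\textit{Step 1 - regularity.}
We apply \eqref{mainest} with $\bx$ as in \eqref{rounding}, once for $m$ and once for $n$, and let $N\to\infty$. This gives $|U(t,m)-U(t,n)|\le C\bd(m,n)$.

A translation in time turns a solution starting from $(t,m)$ into one starting from $(s,m)$. The integrated running cost changes by at most $C|t-s|$. By Lemmas \ref{lem.metrics}(ii) and \ref{lem.flow}, the terminal cost changes by at most $C|t-s|^{1/2}$. This gives the regularity in time.

\medskip\noindent\textit{Step 2 - boundary conditions and dynamic programming.}
By Lemma \ref{lem.equality}, every solution starting from $(t_0,m_0)$ has $m_{t_0}=\cC m_0$. Hence $U=U\circ\cC$ and $U(T,\cdot)=G\circ\cC=G$.

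A solution restricted to $[t_1,\infty)$ is a solution starting from $(t_1,m_{t_1})$. Conversely, any solution starting from $(t_1,m_{t_1})$ can be attached at time $t_1$, by conditioning on the position at that time. This creates no new jump, since $m_{t_1}$ is stable. Therefore
\begin{equation}\label{dpp}
U(t_0,m_0)=\inf\Big\{\int_{t_0}^{t_0+h}\big(\E[L(X_t,\alpha_t)1_{t<\tau}]+F(t,m_t)\big)dt+U(t_0+h,m_{t_0+h})\Big\}.
\end{equation}

Let $m_0$ be stable. Then $\int_{\Lambda_{m_0}}^{\Lambda_{m_0}+x}(y-R_{m_0})_+dy>0$ for every $x>0$. The bound $\be(m_0,m_t)\le C(t-t_0)^{1/2}$ thus forces $\Lambda_t\to\Lambda_{m_0}$. By Lemma \ref{lem.metrics}(i),
\begin{equation}\label{rightcont}
\bd(m_t,m_0)\to0\ \text{ as }t\downarrow t_0,\quad\text{uniformly over all solutions starting from }(t_0,m_0).
\end{equation}

\medskip\noindent\textit{Step 3 - the subsolution property.}
Let $\Phi\ge\Phi\circ\cC$, and let $U-\Phi$ attain its maximum at $(t_0,m_0)$, with $t_0<T$ and $m_0$ stable. Let $a(x)$ be a Borel maximizer in the definition of $H(x,\partial_x\dm\Phi(t_0,m_0,x))$. Lemma \ref{lem.exist} provides a solution with $\alpha_t=a(X_{t_0-})$. By \eqref{dpp} and Lemma \ref{lem.chain},
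\[
0\le\frac1h\int_{t_0}^{t_0+h}\Big(\partial_t\Phi+F+\E\Big[\Big(L(X_t,\alpha_t)+\partial_{xx}\dm\Phi+\alpha_t\,\partial_x\dm\Phi\Big)1_{t<\tau}\Big]\Big)dt,
\]
where the functions are evaluated at $(t,m_t,X_t)$. As $t\downarrow t_0$, we have $m_t\to m_0$, and almost surely $X_t\to X_{t_0-}$ and $1_{t<\tau}\to1_{X_{t_0-}>0}$. Since $m_0(\{0\})=0$, the right-hand side converges to $-\cH\Phi(t_0,m_0)$ as $h\to0$.

\medskip\noindent\textit{Step 4 - the supersolution property.}
Let $\Phi\le\Phi\circ\cC$, and let $U-\Phi$ attain its minimum at $(t_0,m_0)$, with $t_0<T$ and $m_0$ stable. Take a solution which is $h^2$-optimal in \eqref{dpp}, and apply Lemma \ref{lem.chain} to $-\Phi$. Since $L(x,a)+ap\ge-H(x,p)$, we get
\[
h^2\ge-\int_{t_0}^{t_0+h}\cH\Phi(t,m_t)\,dt.
\]
We divide by $h$ and use \eqref{rightcont} to find $\cH\Phi(t_0,m_0)\ge0$.

Thus $U$ is a viscosity solution of \eqref{hjb}, and it is the only one by Theorem \ref{thm.comparison}.
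\end{proof}

\end{document}
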